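\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fF}{\mathbf{F}}
\newcommand{\fK}{\mathbf{K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the Horsley--Webb theorem on homogeneous Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horsley and Webb obtained uncountably many countable homogeneous Steiner triple systems by showing that a finite partial Steiner triple system can always be embedded in a finite complete one without creating a nontrivial proper subsystem. We give a short, explicit proof of their results. The embedding is made by doubling a Bose system once and then performing one Pasch switch for each prescribed block, and it depends on no earlier embedding or decomposition theorem. For a partial system of order $u \geq 3$ the construction can be carried out with fewer than $96u^2$ points, where the original one uses exponentially many.
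\end{abstract}

\section{Introduction}

Let $U$ be a set of \emph{points} and let $\A$ be a set of 3-subsets of $U$, called \emph{blocks}. If no two blocks share a pair of points, then $(U,\A)$ is a \emph{partial Steiner triple system} of \emph{order} $|U|$. If in addition each pair of points lies in some block, it is a \emph{Steiner triple system}. We say that $(U,\A)$ is \emph{embedded} in $(V,\B)$ when $U \subseteq V$ and $\A \subseteq \B$. A \emph{subsystem} of a partial or complete system is a Steiner triple system embedded in it, and it is \emph{proper} if it omits a point. Systems of order at most 3 are \emph{trivial}. A nontrivial Steiner triple system has at least seven points, and one with exactly seven is a Fano plane, in which any two blocks meet.

We regard a Steiner triple system as an algebra with one idempotent binary operation, which sends two distinct points to the third point of their block. Its substructures are then its subsystems. It is \emph{locally finite} if its finitely generated subsystems are finite, and \emph{homogeneous} if each isomorphism between finitely generated subsystems is the restriction of an automorphism. A nonempty class $\fK$ of finite Steiner triple systems, closed under isomorphism, is an \emph{amalgamation class} if it has the following properties.
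\begin{description}
\item[Hereditary property.] Subsystems of members of $\fK$ belong to $\fK$.
\item[Joint embedding property.] Any two members of $\fK$ are isomorphic to subsystems of a single member of $\fK$.
\item[Amalgamation property.] Given $D_0,D_1,D_2 \in \fK$ and injective homomorphisms $f_i:D_0 \to D_i$ for $i \in \{1,2\}$, there are $D \in \fK$ and injective homomorphisms $g_i:D_i \to D$ with $g_1f_1=g_2f_2$.
\end{description}
Such a class automatically has only countably many isomorphism types. By Fra\"{\i}ss\'{e}'s theorem (see \cite[Section~7.1]{Hodges}) there is, up to isomorphism, exactly one countable homogeneous Steiner triple system whose finitely generated subsystems have precisely these isomorphism types. It is the \emph{Fra\"{\i}ss\'{e} limit} of $\fK$.

Let $\fF$ be a class of finite nontrivial Steiner triple systems. A system is \emph{$\fF$-free} if none of its subsystems, itself included, is isomorphic to a member of $\fF$. Following Horsley and Webb~\cite{HW}, we say that $\fF$ is \emph{good} if some finite $\fF$-free Steiner triple system has no copy among the subsystems of the members of $\fF$. Our purpose is to give a simpler proof of their main theorem and its corollary.

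\begin{theorem}[\cite{HW}]\label{T:amalg}
If $\fF$ is good, then the finite $\fF$-free Steiner triple systems form an amalgamation class with $\aleph_0$ isomorphism types. The Fra\"{\i}ss\'{e} limit of this class is a countably infinite Steiner triple system that is homogeneous and locally finite.
\end{theorem}

\begin{corollary}[\cite{HW}]\label{C:many}
Up to isomorphism, the number of countably infinite, homogeneous, locally finite Steiner triple systems is $2^{\aleph_0}$.
\end{corollary}

The difficulty lies in the following embedding theorem, and it is the proof of this that is new here.

\begin{theorem}[\cite{HW}]\label{T:embed}
Each finite partial Steiner triple system $(U,\A)$ can be embedded in a finite Steiner triple system all of whose nontrivial proper subsystems are subsystems of $(U,\A)$.
\end{theorem}

Section~\ref{S:background} compares our method with earlier ones. In Section~\ref{S:main} we reduce the three results above to Lemma~\ref{L:key}. We prepare two ingredients in Section~\ref{S:prelim} and use them to prove that lemma in Section~\ref{S:proof}.

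\section{Embeddings and Steiner triple systems}\label{S:background}

Treash~\cite{Treash} showed that every finite partial Steiner triple system is embedded in a finite complete one. For a partial system of order $u$, Lindner~\cite{Lindner} achieved order $6u+3$, and Bryant and Horsley~\cite{BH} achieved every order $v \geq 2u+1$ with $v \equiv 1,3 \pmod 6$. These theorems say nothing about the subsystems that are created. On the other hand, Doyen~\cite{Doyen} found systems of all possible orders with no nontrivial proper subsystems, but without prescribing any blocks.

The only previous proof of Theorem~\ref{T:embed} that we know of is the one in~\cite{HW}. After adding points, it uses a decomposition theorem for dense graphs to split the uncovered pairs into 6-cycles. It then covers these cycles one at a time, passing from order $v$ to order $2v+1$ for each. Every step needs a labelling of the current points by $\Z_v$ in which no coset of a nontrivial proper subgroup carries a subsystem. Finding this labelling takes a greedy argument with estimates for sums over the divisors of $v$, and a case analysis then rules out new subsystems.

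We keep from~\cite{HW} the idea of using the classical $v \to 2v+1$ construction, with a suitably labelled standard 1-factorisation, to control subsystems. However, we place $U$ among the $v+1$ \emph{new} points. The system being doubled is then ours to choose, and we take one whose subsystems are already understood, namely the Bose system~\cite{Bose} of order $3p$ for a prime $p$. One doubling is enough, because all the blocks of $\A$ can afterwards be inserted at once.

The insertion uses the Pasch switch, the standard trade that exchanges four blocks on six points for four others. Planting blocks by local replacements is an old idea, present in~\cite{Lindner}. Our closest model is the known proof of Treash's theorem in which $U$ is taken to be a basis of a binary projective space and one switch is made for each block of $\A$; compare Cameron~\cite{Cameron}. That construction leaves a great many subsystems, and our contribution is a host system in which the same switches leave no unwanted ones. The absence of nontrivial proper subsystems in the Bose systems of order $3p$ is well known, and Bl\'{a}zsik and Nagy~\cite{BN} prove a strong expansion property for them. We need only an elementary variant, which we prove in Lemma~\ref{L:Bose}.

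\section{Proofs of the main results from Lemma~\ref{L:key}}\label{S:main}

Throughout, a \emph{pair} is a set of two distinct elements. Our construction is summarised in the following lemma.

\begin{lemma}\label{L:key}
Let $p$ be an odd prime and let $(U,\A)$ be a partial Steiner triple system with $U \subseteq \Z_{3p}$ and $\A \neq \emptyset$. Suppose that no two pairs in $U$ have the same sum modulo $p$. Then $(U,\A)$ can be embedded in a Steiner triple system of order $6p+1$ all of whose nontrivial proper subsystems are subsystems of $(U,\A)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:embed} from Lemma~\ref{L:key}]
If $\A$ is empty, add a block on three new points; this creates no nontrivial subsystem. Now rename the points as $1,2,4,\ldots,2^{u-1}$, where $u$ is their number, and apply Lemma~\ref{L:key} with any prime $p>2^u$.
\end{proof}

The next two deductions are essentially those of~\cite{HW}, and we include them for completeness.

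\begin{proof}[Proof of Theorem~\ref{T:amalg} from Theorem~\ref{T:embed}]
Let $\fK$ be the class of finite $\fF$-free systems. It contains the trivial systems and is clearly hereditary. Let $(V_1,\B_1),(V_2,\B_2) \in \fK$, where $V_1 \cap V_2$ is either empty or the point set of a common subsystem. After renaming points, both joint embedding and amalgamation reduce to finding a member of $\fK$ in which two such systems are embedded.

Let $(V_3,\B_3) \in \fK$ witness that $\fF$ is good, with $V_3$ disjoint from $V_1 \cup V_2$. Apply Theorem~\ref{T:embed} to the partial system $(U,\A)=(V_1 \cup V_2 \cup V_3,\B_1 \cup \B_2 \cup \B_3)$ to obtain $(V,\B)$. No block of $\A$ meets both $V_1 \setminus V_2$ and $V_2 \setminus V_1$, and none meets both $V_3$ and $V_1 \cup V_2$. So each subsystem of $(U,\A)$ is a subsystem of some $(V_i,\B_i)$, and it follows that no proper subsystem of $(V,\B)$ is isomorphic to a member of $\fF$. Nor is $(V,\B)$ itself, since it contains $(V_3,\B_3)$. Hence $(V,\B) \in \fK$, and $\fK$ is an amalgamation class.

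Repeatedly taking $V_1$ and $V_2$ to be disjoint shows that the orders of the members of $\fK$ are unbounded. So $\fK$ has $\aleph_0$ isomorphism types and its Fra\"{\i}ss\'{e} limit is infinite. The limit is locally finite because its finitely generated subsystems lie in $\fK$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:many} from Theorem~\ref{T:amalg}]
For each odd prime $p$, Lemma~\ref{L:Bose} below provides a system $D_p$ of order $3p$ with no nontrivial proper subsystem. Given a proper subset $P$ of the odd primes, let $\fF_P=\{D_p:p \in P\}$. If $q$ is an odd prime outside $P$, then $D_q$ is $\fF_P$-free and witnesses that $\fF_P$ is good. The resulting Fra\"{\i}ss\'{e} limit contains a copy of $D_p$ exactly when $p \notin P$, so the $2^{\aleph_0}$ choices of $P$ give pairwise nonisomorphic limits. For the upper bound, a countable set carries at most $2^{\aleph_0}$ sets of triples.
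\end{proof}

\section{Preliminaries for the proof of Lemma~\ref{L:key}}\label{S:prelim}

Fix an odd prime $p$ and let $W=\Z_p \times \Z_3$. The \emph{Bose system} $(W,\C)$ has the \emph{vertical} blocks $\{k\} \times \Z_3$ for $k \in \Z_p$, and the \emph{oblique} blocks
\[\{(x,i),(y,i),(z,i+1)\} \qquad \text{for } i \in \Z_3 \text{ and } x,y,z \in \Z_p \text{ with } x \neq y \text{ and } x+y=2z.\]
It is a Steiner triple system because any two of $x$, $y$ and $z$ determine the third, and the vertical blocks cover the pairs with $x=z$. We first show that the oblique blocks alone exclude nontrivial proper subsystems. This leaves the vertical blocks free for use in switches.

\begin{lemma}\label{L:Bose}
Suppose that $T \subseteq W$ contains every oblique block that it meets in at least two points. Then $T=W$ or $|T| \leq 3$.
\end{lemma}

\begin{proof}
Assume that $T \neq W$, and let $T_i=\{x:(x,i) \in T\}$ for $i \in \Z_3$. For distinct $x,y \in T_i$ we have $(x+y)/2 \in T_{i+1}$. So $T_i=\Z_p$ would imply $T_{i+1}=\Z_p$ and then $T=W$. Thus each $T_i$ is a proper subset of $\Z_p$.

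For each $z \in T_{i+1}$, the reflection $x \mapsto 2z-x$ maps $T_i$ to itself. The composition of two different such reflections is a nonzero translation, and $p$ is prime. Therefore
\begin{equation}\label{E:levels}
|T_{i+1}| \geq 2 \quad\text{implies}\quad T_i=\emptyset.
\end{equation}
Now suppose that $|T| \geq 4$. By symmetry we may take $|T_1| \geq 2$, and then \eqref{E:levels} gives both $T_0=\emptyset$ and $|T_2| \leq 1$. Hence $T_1$ has three distinct elements $x$, $y$ and $y'$. But then $(x+y)/2$ and $(x+y')/2$ are distinct elements of $T_2$, a contradiction.
\end{proof}

Let $N=\Z_{3p} \cup \{\infty\}$, a set disjoint from $W$. To double the Bose system we colour the pairs in $N$ with the points of $W$. We write $xy$ for the pair $\{x,y\}$. For a colouring $c$ and a set $X \subseteq N$ with $|X| \geq 3$, we write $c[X]$ for the set of colours of the pairs in $X$.

\begin{lemma}\label{L:colour}
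Under the hypotheses of Lemma~\ref{L:key}, there is a map $c$ from the pairs in $N$ to $W$ such that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item for each $x \in N$, the map $y \mapsto c(xy)$ is a bijection from $N \setminus \{x\}$ to $W$;
\item no two pairs in $U$ have the same colour;
\item $c[A]$ is a vertical block for each $A \in \A$; and
\item there is no $4$-subset $X$ of $N$ for which $c[X]$ is contained in a block of $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $x,y \in \Z_{3p}$ put $\sigma(xy)=x+y$ and $\sigma(x\infty)=2x$. This is the standard 1-factorisation on $N$. We shall take $c=\varphi \circ \sigma$ for a bijection $\varphi:\Z_{3p} \to W$. Whatever $\varphi$ is, (a) holds because $3p$ is odd, and (b) holds by the hypothesis on $U$.

Write $\A=\{A_1,\ldots,A_m\}$. The $3m$ sums of pairs within these blocks lie in different residue classes modulo $p$, so $0<3m \leq p$. The triples
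\[R_j=\{(j,0),(j-m,1),(j-2m,2)\} \qquad (j \in \Z_p)\]
partition $W$, and none of them is a block of $\C$. The $3m$ points $(k,i)$ with $1 \leq k \leq m$ and $0 \leq i \leq 2$ lie in different triples, since $(k,i) \in R_{k+im}$. We may therefore let $\varphi$ send the three sums from $A_k$ onto $\{k\} \times \Z_3$, for each $k$, and extend it to a bijection that maps each residue class modulo $p$ onto some $R_j$. This gives (c).

Suppose that $X=\{t,x,y,z\}$ violates (d), where $x,y,z \neq \infty$. Its six pairs use at most three colours, and by (a) pairs of the same colour are disjoint. Hence
\[\sigma(tx)=y+z, \qquad \sigma(ty)=x+z, \qquad \sigma(tz)=x+y.\]
If $t \neq \infty$, subtracting the second equation from the first gives $2x=2y$, which is impossible. So $t=\infty$, and the equations say that $3x=3y=3z=x+y+z$. Then $x$, $y$ and $z$ are congruent modulo $p$, so $\{2x,2y,2z\}$ is a residue class and $c[X]$ is some $R_j$. This is not a block, a contradiction.
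\end{proof}

\section{Proof of Lemma~\ref{L:key}}\label{S:proof}

\begin{proof}[Proof of Lemma~\ref{L:key}]
Take $c$ from Lemma~\ref{L:colour} and let $V=W \cup N$, so that $|V|=6p+1$. By (a), the blocks of $\C$ together with the triples $\{x,y,c(xy)\}$, for all pairs $xy$ in $N$, form a Steiner triple system on $V$. For each $A=\{x,y,z\} \in \A$, put $x'=c(yz)$, $y'=c(xz)$ and $z'=c(xy)$. By (c) the system contains the four blocks
\[\{x',y',z'\}, \quad \{x',y,z\}, \quad \{x,y',z\}, \quad \{x,y,z'\},\]
and we replace them with
\[\{x,y,z\}, \quad \{x,y',z'\}, \quad \{x',y,z'\}, \quad \{x',y',z\},\]
which cover the same twelve pairs. The sets $c[A]$ for $A \in \A$ are pairwise disjoint by (b), so no block is removed twice. We thus obtain a Steiner triple system $(V,\B)$ with $\B=\B_0 \cup \B_1 \cup \B_2 \cup \A$, where
\begin{align*}
\B_0 &= \C \setminus \{c[A]:A \in \A\},\\
\B_1 &= \big\{\{x,c(xy),c(xz)\}:\{x,y,z\} \in \A\big\},\\
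\B_2 &= \big\{\{x,y,c(xy)\}:xy \text{ is a pair in $N$ that lies in no block of } \A\big\}.
\end{align*}
A block of $\B_i$ has exactly $i$ points in $N$, and $\B_0$ contains every oblique block.

Let $S$ be the point set of a nontrivial subsystem of $(V,\B)$, and put $T=S \cap W$ and $X=S \cap N$. If $T=\emptyset$, then every block within $S$ belongs to $\A$ and we have a subsystem of $(U,\A)$. So assume that $T \neq \emptyset$. We must show that $S=V$.

By Lemma~\ref{L:Bose}, either $T=W$ or $|T| \leq 3$. In both cases $|X| \geq 3$: in the first, the blocks of $\B_1$ force $X$ to contain each block of the nonempty set $\A$, and in the second we use $|S| \geq 7$.

\medskip
\noindent\textbf{Step 1.} \emph{There is a point $t \in X \setminus U$.}
Suppose that $X \subseteq U$ and fix $w \in T$. For each $x \in X$, the block containing $x$ and $w$ lies within $S$ and belongs to $\B_1$ or $\B_2$. Either way, $w=c(xy)$ for some $y \in U$. By (b) at most one pair in $U$ has colour $w$, so all of $X$ lies in that pair. This contradicts $|X| \geq 3$.

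\medskip
\noindent\textbf{Step 2.} \emph{Either $S=V$, or $|T|=3$ and $|X|=4$.}
As $t \notin U$, we have $\{t,x,c(tx)\} \in \B_2$ for every $x \in N \setminus \{t\}$. So, by (a),
\begin{equation}\label{E:match}
x \mapsto c(tx) \text{ is a bijection from } X \setminus \{t\} \text{ to } T.
\end{equation}
In particular $|S|=2|T|+1$. If $T=W$, this gives $S=V$. Otherwise $|T| \leq 3$ and $|S| \geq 7$, so $|T|=3$ and $|X|=4$.

\medskip
\noindent\textbf{Step 3.} \emph{The second alternative does not occur.}
Suppose that it does, so that $S$ carries a Fano plane. We show that $T \in \C$ and $c[X] \subseteq T$, contrary to (d).

If $T \in \B$, then $T \in \B_0 \subseteq \C$. The block through any pair in $X$ meets $T$, since two blocks of a Fano plane always meet. That block therefore belongs to $\B_2$, and so $c[X] \subseteq T$.

If $T \notin \B$, then the block through any pair in $T$ has its third point in $X$, and so belongs to $\B_1$. Thus each pair in $T$ lies in one of the disjoint sets $c[A]$, and hence $T=c[A] \in \C$ for a single $A \in \A$. The three third points are the points of $A$, so $X=A \cup \{t\}$. Together with \eqref{E:match}, this again gives $c[X] \subseteq T$.
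\end{proof}

\section{Concluding remarks}

The construction in~\cite{HW} doubles the order once for each of at least a constant times $u^2$ cycles, where $u=|U|$. In ours the order depends only on how economically we can find $u$ integers whose pairs have distinct sums. Replacing the powers of 2 with the Sidon sets of Erd\H{o}s and Tur\'{a}n~\cite{ET} gives a quadratic bound.

\begin{corollary}\label{C:quadratic}
If $(U,\A)$ has order $u \geq 3$, then the system in Theorem~\ref{T:embed} can be taken to have order less than $96u^2$.
\end{corollary}

\begin{proof}
If $\A$ is empty, first add a block on three points of $U$. By Bertrand's postulate there are primes $q$ and $p$ with $u \leq q<2u$ and $8u^2<p<16u^2$. Rename the points as $x_i=2qi+r_i$ for $0 \leq i<u$, where $r_i \in \{0,\ldots,q-1\}$ is the residue of $i^2$ modulo $q$. Division of $x_i+x_j$ by $2q$ recovers $i+j$ and the residue of $i^2+j^2$ modulo $q$. These determine $(i-j)^2$ modulo the odd prime $q$, and hence they determine $\{i,j\}$. The sums of pairs are therefore distinct, and they are all less than $4qu<p$. Lemma~\ref{L:key} now gives a system of order $6p+1<96u^2$.
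\end{proof}

The hypothesis of Lemma~\ref{L:key} forces $p \geq \binom{u}{2}$, so that lemma cannot give a subquadratic bound. Since linear order suffices when new subsystems are allowed~\cite{Lindner,BH}, it is natural to ask the following.

\begin{question}
Is there a constant $K$ such that, whenever $U$ is nonempty, the system in Theorem~\ref{T:embed} can be taken to have order at most $K|U|$?
\end{question}

\begin{thebibliography}{10}

\bibitem{BN}
Z.~L. Bl\'{a}zsik and Z.~L. Nagy, Spreading linear triple systems and expander triple systems, arXiv:1906.03149.

\bibitem{Bose}
R.~C. Bose, On the construction of balanced incomplete block designs, \emph{Ann. Eugenics} \textbf{9} (1939), 353--399.

\bibitem{BH}
D.~Bryant and D.~Horsley, A proof of Lindner's conjecture on embeddings of partial Steiner triple systems, \emph{J. Combin. Des.} \textbf{17} (2009), 63--89.

\bibitem{Cameron}
P.~J. Cameron, Embedding partial Steiner triple systems so that their automorphisms extend, \emph{J. Combin. Des.} \textbf{13} (2005), 466--470.

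\bibitem{Doyen}
J.~Doyen, Sur la structure de certains syst\`{e}mes triples de Steiner, \emph{Math. Z.} \textbf{111} (1969), 289--300.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'{a}n, On a problem of Sidon in additive number theory, and on some related problems, \emph{J. London Math. Soc.} \textbf{16} (1941), 212--215.

\bibitem{Hodges}
W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{HW}
D.~Horsley and B.~S. Webb, Countable homogeneous Steiner triple systems avoiding specified subsystems, arXiv:2006.04605.

\bibitem{Lindner}
C.~C. Lindner, A partial Steiner triple system of order $n$ can be embedded in a Steiner triple system of order $6n+3$, \emph{J. Combin. Theory Ser. A} \textbf{18} (1975), 349--351.

\bibitem{Treash}
C.~Treash, The completion of finite incomplete Steiner triple systems with applications to loop theory, \emph{J. Combin. Theory Ser. A} \textbf{10} (1971), 259--265.

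\end{thebibliography}

\end{document}
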